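\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\mathbf k}
\newcommand{\Zbar}{\overline{\Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
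\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Coincidences of division fields of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree $d$. We show that the division field $K(A[m])$ contains at most $C(g,d,\epsilon)\,m^{1+\epsilon}$ roots of unity, with no hypothesis on $A$ or $K$. Thus a division field nearly determines its level, uniformly in the abelian variety. In particular, for given $g$ and $d$, a coincidence $K(A[m])=K(A[n])$ is possible for only finitely many pairs of coprime integers or of distinct prime powers. Over $\Q$, we also bound the abelian part of a division field, and the whole entanglement of a semistable abelian variety, by an arbitrarily small power of the conductor.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $d$, let $A/K$ be an abelian variety of dimension $g\geq 1$, and let $K(A[m])$ be the field generated by the $m$-torsion points of $A$. Its Galois group $G(m)$ over $K$ is a subgroup of $\GL(2g,\Z/m\Z)$, and it embeds in the product of the groups $G(\ell^a)$ with $\ell^a\,\|\,m$. The division fields are \emph{entangled} when this embedding is not onto. Serre \cite{Serre} proved that the entanglement disappears over a finite extension of $K$, which depends on $A$.

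The most extreme relation between two division fields is a \emph{coincidence} $K(A[m])=K(A[n])$ with $m\neq n$. Daniels and Lozano-Robledo \cite{DL} showed that the only coincidences between prime power levels for elliptic curves over $\Q$ are $(2,3)$ and $(2,4)$. Their method is to bound the roots of unity in a division field. We study their questions in every dimension and over every number field.

\begin{question}\label{ques}
Fix $g$ and $d$, and let $K$ and $A$ vary.
\begin{enumerate}
\item How far apart can $m$ and $n$ be if $K(A[m])=K(A[n])$?
\item How much larger than $\Q(\zeta_m)$ can an abelian number field inside $K(A[m])$ be?
\end{enumerate}
\end{question}

Earlier work on coincidences concerns $g=1$. Yvon \cite{Yvon} showed that a prime at which $m$ and $n$ have different valuations is $2$, or ramifies in $K$, or lies below a prime of bad reduction. Daniels and Rouse \cite{DR} studied coincidences up to roots of unity. Milner and Shotton \cite{MS} found new families at composite levels, and conjectured that $\Q(E[m])\neq\Q(E[mp])$ for non-CM curves $E/\Q$ and primes $p\geq 5$. In higher dimension there are results on the roots of unity in the torsion fields of a fixed abelian variety \cite{Lombardo}, and effective results on Galois images that involve the height of $A$ \cite{GM,Zywina}. Little is known uniformly in $A$. For example, it is open whether the rational torsion of abelian surfaces over $\Q$ is bounded, so there is no classification of images to start from.

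Two examples indicate what an answer can look like.

\begin{example}
Let $m,n\geq 2$, let $E/\Q$ be an elliptic curve, and put $L=\Q(E[mn])$. The Weil restriction $A=\Res_{L/\Q}E_L$ satisfies $\Q(A[m])=\Q(A[n])=L$. So every pair occurs in some dimension.
\end{example}

\begin{example}[\cite{MS}]\label{ex:aux}
The curve with LMFDB label \texttt{189.b2} has discriminant $3^97^3$ and $\Q(E[3])=\Q(\sqrt{-3})$. Since $\sqrt{21}\in\Q(E[2])$ and $\sqrt{-7}\in\Q(E[7])$, we get $\Q(E[14])=\Q(E[42])$. The coincidence uses the prime $7$, which divides both levels and is a prime of multiplicative reduction.
\end{example}

Let $t_A(m)$ be the product of the primes $p\mid m$ such that $A$ does not have potentially good reduction at some place above $p$. Note that $t_A(m)\leq m$ for every $A$. Our first result addresses part (1) of Question \ref{ques}.

\begin{theorem}\label{thm:main}
For every $g,d\geq1$ and $\epsilon>0$ there is a constant $C$ with the following properties. Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree $d$, and let $m,n\geq 2$.
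\begin{enumerate}
\item If $\zeta_n\in K(A[m])$, and in particular if $K(A[n])\subseteq K(A[m])$, then
$$n/\gcd(m,n)\leq C\,t_A(m)^\epsilon.$$
\item Suppose that $K(A[m])=K(A[n])$. Let $k$ be the product of the prime powers that exactly divide both $m$ and $n$. Then
$$(m/k)\cdot(n/k)\leq C\,t_A(k)^\epsilon.$$
\end{enumerate}
\end{theorem}

In towers and for coprime levels the answer is a finite list, as it is for elliptic curves over $\Q$ at prime power levels.

\begin{corollary}\label{cor:finite}
There is a constant $C=C(g,d)$ such that the following hold for all $A/K$ as above.
\begin{enumerate}
\item If $K(A[m])=K(A[n])$, where $m,n\geq 2$ are coprime or are distinct prime powers, then $m,n\leq C$.
\item For every prime power $p^a$, the field $K(A[p^a])$ contains at most $Cp^a$ roots of unity.
\end{enumerate}
\end{corollary}

We deduce these statements from the next theorem, which addresses part (2) of Question \ref{ques}. We write $\omega(n)$ for the number of primes dividing $n$.

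\begin{theorem}\label{thm:abelian}
There are constants $c=c(g,d)$ and $C=C(g,d,\epsilon)$ with the following property. Let $m\geq2$ and $n\geq 1$, and let $F$ be an abelian extension of $\Q$, unramified at the primes not dividing $mn$, with $\Q(\zeta_m)\subseteq F\subseteq K(A[m])$. Then
$$[F:\Q(\zeta_m)]\leq C\,c^{\omega(n)}\,t_A(mn)^\epsilon.$$
If $m$ is a prime power, then $t_A(mn)$ can be replaced by $t_A(n)$. In particular, if $A/\Q$ has conductor $N$, then $[\Q(A[m])\cap\Q^{\mathrm{ab}}:\Q(\zeta_m)]\ll_{g,\epsilon}N^\epsilon$ for all $m$.
\end{theorem}

For semistable abelian varieties over $\Q$ we can bound all of the entanglement. This gives a quantitative form of Serre's theorem.

\begin{theorem}\label{thm:semistable}
Let $A/\Q$ be a semistable abelian variety of dimension $g$ and conductor $N$. Then, for every $m\geq2$,
$$\Big[\prod_{\ell^a\|m}G(\ell^a):G(m)\Big]\ll_{g,\epsilon}\gcd(m,N)^\epsilon.$$
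Hence the adelic image has index $\ll_{g,\epsilon}N^\epsilon$ in the product of the $\ell$-adic images.
\end{theorem}

The bounds improve if one also uses the following statement, which is the quasi-Riemann hypothesis of the recent preprint \cite{OpenAI} (see also \cite[Corollary 14.1]{Liu}):
\begin{equation}\tag{Z}
\text{no Dirichlet $L$-function has a zero with real part greater than } 7/8.
\end{equation}
The results above do not depend on (Z).

\begin{theorem}\label{thm:log}
Granting {\rm (Z)}, each factor $t_A(\cdot)^\epsilon$ in Theorems \ref{thm:main} and \ref{thm:abelian} can be replaced by $(\log 3t_A(\cdot))^{B}$, where $B$ and $C$ depend only on $g$ and $d$.
\end{theorem}

The main step is Theorem \ref{thm:frob}. It says that in any abelian $\ell$-quotient of the $\ell$-adic image, the Frobenius elements at small primes $r$ are proportional to $\log r$, as they are in the cyclotomic tower. The error is polynomial in $r$ and is independent of $\ell$ and of the size of the quotient. Our starting point is Mazur's comparison of isogeny characters with Frobenius eigenvalues \cite{Mazur}, which Larson and Vaintrob \cite{LV} extended to determinants of subquotients of $A[\ell]$. We need that comparison modulo high powers of $\ell$. We also need to reach characters that are not determinants, and for this we average over the Weyl group of an integral version of Serre's Frobenius tori.

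Section \ref{sec:background} collects background. Section \ref{sec:eigen} treats determinants and Section \ref{sec:tori} contains the averaging argument. They are combined in Section \ref{sec:frob}. We prove Theorem \ref{thm:abelian} in Section \ref{sec:abelian}, the results on coincidences in Section \ref{sec:coincidences}, and Theorem \ref{thm:semistable} in Section \ref{sec:semistable}.

\begin{remark}
We do not prove that the ratios in Theorem \ref{thm:main} are bounded in terms of $g$ and $d$ alone. The obstacle is the mechanism of Example \ref{ex:aux} with a very large auxiliary prime in place of $7$. Our constants come from a compactness argument and are not explicit.
\end{remark}

\section{Galois representations associated to abelian varieties}\label{sec:background}

We first reduce to the base field $\Q$. The Weil restriction $A'=\Res_{K/\Q}A$ has dimension $gd$, and $A'[m]$ is induced from $A[m]$. So $K(A[m])\subseteq\Q(A'[m])$ for $m\geq2$. Geometrically $A'$ is the product of the conjugates of $A$, so $t_{A'}=t_A$. It is therefore enough to prove Theorem \ref{thm:abelian} over $\Q$.

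We also recall that $\zeta_m\in K(A[m])$, even if $A$ has no principal polarization. Indeed, the Weil pairing of any polarization, divided by a suitable power of $\ell$, is a surjective equivariant pairing $T_\ell A\times T_\ell A\to\Z_\ell(1)$.

From here to the end of Section \ref{sec:abelian}, $A$ is an abelian variety over $\Q$, and the words \emph{constant} and \emph{bounded} refer to quantities that depend only on $g$. Put
$$h=2g,\qquad e=\#\GL(h,\Z/15\Z).$$
Let $G_\ell\subseteq\GL(h,\Z_\ell)$ be the image of $G_\Q$ on $T_\ell=T_\ell A$, and let $\chi_\ell$ be the $\ell$-adic cyclotomic character. For each prime $r$, fix an arithmetic Frobenius element $\Phi_r$ in a decomposition group at $r$, and put $F_r=\Phi_r^e$. The prime $r$ may be a prime of bad reduction.

\begin{prop}\label{prop:local}
The following hold.
\begin{enumerate}
\item If $\sigma$ lies in an inertia group at $p\neq\ell$, then $(\sigma^e-1)^2=0$ on $T_\ell$. If $A$ has potentially good reduction at $p$, then $\sigma^e=1$ on $T_\ell$. If $A$ is semistable, both statements hold with $1$ in place of $e$.
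\item There is a monic $P_r\in\Z[X]$, whose complex roots have absolute value at most $r^e$, such that $F_r$ is semisimple on $T_\ell\otimes\Q$ with characteristic polynomial $P_r$ for every $\ell\neq r$.
\item Suppose that $A$ is semistable over an extension of $\Q_\ell$ with ramification index $e'$. Let $\theta_i=\theta^{\ell^i}$, for $0\leq i<h!$, be the fundamental characters of level $h!$ of its inertia group. Then every character of that group occurring in $A[\ell]\otimes\overline{\F}_\ell$ is of the form $\prod\theta_i^{a_i}$ with $0\leq a_i\leq e'$.
\item As a semilinear representation of $G_{\Q_\ell}$, we have $T_\ell\otimes\C_\ell\simeq\C_\ell^g\oplus\C_\ell(1)^g$.
\end{enumerate}
\end{prop}

\begin{proof}
The variety $A$ is semistable over $\Q(A[15])$, and every $e$-th power in $G_\Q$ fixes this field. So (1) follows from \cite[Expos\'e IX]{SGA}. The same reference gives an $F_r$-stable filtration of $T_\ell\otimes\Q$ with quotients $Y\otimes\Q_\ell(1)$, $T_\ell A_0\otimes\Q$ and $Y'\otimes\Q_\ell$. Here $A_0$ is the abelian part of the reduction, and $Y,Y'$ are lattices with finite Galois action. None of them depends on $\ell$. The element $F_r$ is semisimple on each quotient, with eigenvalues of absolute value $r^e$, $r^{e/2}$ and $1$ respectively. This gives (2). Part (3) is \cite[Corollaire 3.4.4]{Raynaud}, because $A[\ell]$ is an extension of an unramified module by a finite flat one. Part (4) is the Hodge--Tate decomposition \cite{Tate,Fontaine}.
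\end{proof}

The group $1+2\ell M_h(\Z_\ell)$ is uniform of rank $h^2$ \cite[Theorem 5.2]{DDMS}, and the $\ell$-part of its index in $\GL(h,\Z_\ell)$ divides $\ell^{2h^2}$. It follows that
\begin{equation}\label{eq:rank}
\text{every $\ell$-subgroup of a finite quotient of $G_\ell$ is generated by $3h^2$ elements.}
\end{equation}
The next lemma lets us pass from logarithms to characters.

\begin{lemma}\label{lem:lazard}
There is a constant integer $c_0\geq1$ with the following property. Let $\ell$ be any prime, let $H\subseteq1+2\ell M_h(\Z_\ell)$ be a closed subgroup, and let $\alpha\colon H\to\Q_\ell/\Z_\ell$ be a continuous homomorphism. If $\sum a_j\log x_j=0$ with $a_j\in\Z_\ell$ and $x_j\in H$, then $c_0\sum a_j\alpha(x_j)=0$.
\end{lemma}

\begin{proof}
Regard $\alpha$ as a map to $\Z/\ell^k\Z$, and consider the closed subgroup
$$H'=\{\operatorname{diag}(x,\exp(2\ell z)): x\in H,\ z\in\Z_\ell,\ z\equiv\alpha(x)\bmod\ell^k\}$$
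of $1+2\ell M_{h+1}(\Z_\ell)$. It is torsion-free of rank at most $(h+1)^2$. If $\ell>(h+1)^2$, then $H'$ is saturable by \cite[Theorem A]{GK}, so $\log H'$ is a $\Z_\ell$-module. For the other primes $\ell$, the group $H'$ has a uniform normal subgroup $U$ of bounded index \cite[Theorems 3.10 and 4.5]{DDMS}, and $\log U$ is a $\Z_\ell$-module.

Hence there is a constant $c_0$ such that $\log H'$ contains $c_0$ times its own $\Z_\ell$-span. If $z_j$ lifts $\alpha(x_j)$, we find that $\operatorname{diag}(1,\exp(2\ell c_0\sum a_jz_j))\in H'$. This is the assertion.
\end{proof}

\section{Approximate eigencharacters}\label{sec:eigen}

In this section we show that the determinant of an approximate subrepresentation of $T_\ell$ is close to a small power of $\chi_\ell$. Let $v$ be the valuation on $\C_\ell$ with $v(\ell)=1$. A congruence modulo $\ell^\nu$ means that the difference has valuation at least $\nu$. A vector is \emph{primitive} if it is nonzero modulo the maximal ideal.

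\begin{prop}\label{prop:eigen}
There is a constant integer $b\geq1$ with the following property. Let $1\leq j\leq h$ and $0<\nu\leq\infty$. Let $x\in(\bigwedge^jT_\ell)\otimes\Zbar_\ell$ be primitive, and let $\psi\colon G_\Q\to\Zbar_\ell$ be a function such that $\sigma x\equiv\psi(\sigma)x\bmod\ell^\nu$ for all $\sigma$.
\begin{enumerate}
\item If $\ell>b$, then $\psi^b\equiv\chi_\ell^w$ modulo the maximal ideal, for some integer $0\leq w\leq hb$.
\item If $\nu\geq b$, then $\psi^b\equiv\chi_\ell^w\bmod\ell^{\nu/b}$, for some integer $0\leq w\leq hb$.
\end{enumerate}
\end{prop}

We may replace $b$ by a multiple, so the two parts can be proved separately. We may also assume that $\nu$ is finite, since $w$ has finitely many possible values. Note that $\psi\bmod\ell^\nu$ is a continuous character. By the Cayley--Hamilton theorem,
\begin{equation}\label{eq:root}
\psi(\sigma)\text{ is congruent modulo $\ell^{\nu/2^h}$ to an eigenvalue of $\sigma$ on }{\textstyle\bigwedge^j}T_\ell.
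\end{equation}
By Proposition \ref{prop:local}(1), the character $\psi^e\bmod\ell^{\nu/2^h}$ is unramified outside $\ell$. So it factors through $\chi_\ell$.

\begin{proof}[Proof of Proposition \ref{prop:eigen}(1)]
Let $\bar\psi$ be the reduction of $\psi$. Apply Proposition \ref{prop:local}(3) to a completion of $\Q(A[15])$, so that $e'\mid e$. On its inertia group we have $\bar\psi=\prod\theta_i^{a_i}$ with $0\leq a_i\leq he'$. Since $\bar\psi$ extends to $G_{\Q_\ell}$, it equals $\bar\psi^\ell$ on inertia. If $\ell>he+1$, the digits $a_i$ are unique, so they all have the same value $a$. The reduction of $\chi_\ell$ is $(\prod\theta_i)^{e'}$ on this group. Hence $\bar\psi^{e^2}\bar\chi_\ell^{-ae^2/e'}$ is unramified at $\ell$. It is unramified at every other prime, so it is trivial.
\end{proof}

For part (2), write $\approx$ for congruence modulo $\ell^{\nu/c-c}$, where $c$ is a constant that may increase from one use to the next. We may assume that $\nu$ exceeds any given constant. The following lemma is a quantitative form of Tate's argument with normalized traces \cite{Tate}.

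\begin{lemma}\label{lem:tate}
There are a constant integer $b_1\geq1$ and an integer $0\leq w\leq he$ such that $(\psi^e\chi_\ell^{-w})(\sigma)^{b_1}\approx1$ whenever $\chi_\ell(\sigma)\in1+2\ell\Z_\ell$.
\end{lemma}

\begin{proof}
Let $W=(\bigwedge^jT_\ell)^{\otimes e}$, let $R$ be its rank, and replace $x$ by $x^{\otimes e}$. Put $u=1+2\ell$ and choose $\sigma_0$ with $\chi_\ell(\sigma_0)=u$. By \eqref{eq:root}, we have $\psi(\sigma_0)^e\approx\lambda$ for some $\lambda$ in a field $E_0$ of degree at most $R$ over $\Q_\ell$. Since $u$ generates a pro-$\ell$ group, $\lambda$ is a principal unit. Thus
\begin{equation}\label{eq:approx}
\sigma x\approx\lambda^tx\qquad\text{whenever }\chi_\ell(\sigma)=u^t,\ t\in\Z.
\end{equation}
Expand $x$ in an integral basis over $E_0$ and keep a primitive component. In this way we may assume that $x\in W\otimes\OO_{E_0}$.

Let $E=E_0(\zeta_{2\ell})$ and $E_\infty=E(\mu_{\ell^\infty})$. For $\sigma\in G_E$, the congruence \eqref{eq:approx} also holds for the semilinear action on $M=W\otimes\OO_{\C_\ell}$. By Proposition \ref{prop:local}(4), there is a stable flag of direct summands $0=M_0\subset\dots\subset M_R=M$ such that $M_i/M_{i-1}$ is a lattice in $\C_\ell(w_i)$, with $0\leq w_i\leq he$.

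Say that \eqref{eq:approx} holds modulo $\ell^{\nu'}$. Let $\nu_i$ be the minimum of $\nu'$ and the valuation of $x$ in $M/M_i$. Then $\nu_0=0$ and $\nu_R=\nu'$, so $\nu_i-\nu_{i-1}\geq\nu'/R$ for some $i$. In $M/M_{i-1}$, the vector $x$ is congruent modulo $\ell^{\nu_i}$ to a vector of valuation $\nu_{i-1}$ in $M_i/M_{i-1}$. Regard this vector as an element $z\in\C_\ell^\times$, and put $w=w_i$. For $\sigma\in G_E$ with $\chi_\ell(\sigma)=u^t$, we obtain $\sigma(z)/z\approx(\lambda u^{-w})^t$. With $y=\log z$, where $\log\ell=0$, this gives
\begin{equation}\label{eq:cobound}
\sigma(y)-y\approx t\log(\lambda u^{-w}).
\end{equation}
In particular $\sigma(y)\approx y$ for all $\sigma\in G_{E_\infty}$. Ax's lemma \cite{Ax} says that an element fixed modulo $\ell^s$ by $G_{E_\infty}$ is congruent modulo $\ell^{s-2}$ to an element of $E_\infty$. So we may assume that $y\in E_\infty$.

Let $\tr\colon E_\infty\to E$ be the normalized trace. We claim that it lowers valuations by a bounded amount. Write $\OO_{E_0}=\Z_\ell[\beta]$, and let $f$ be the minimal polynomial of $\beta$. The standard bound for the different gives $v(f'(\beta))\leq R$, and $f'(\beta)\OO_{E_\infty}\subseteq\Z_\ell[\beta,\mu_{\ell^\infty}]$. Since $\zeta_{2\ell}\in E$, we have $\tr\zeta\in\{0,\zeta\}$ for every $\zeta\in\mu_{\ell^\infty}$. This proves the claim.

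Choose $\sigma\in G_E$ with $\chi_\ell(\sigma)=u^t$ and $1\leq t\leq R$, and apply $\tr$ to \eqref{eq:cobound}. The left side vanishes, so $\log(\lambda u^{-w})\approx0$. Hence $\lambda u^{-w}\approx\zeta$ for a root of unity $\zeta\in E_0$. Its order is a power of $\ell$, and so is at most $2R$. The lemma follows with $b_1=(2R)!$, because $u$ topologically generates $1+2\ell\Z_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eigen}(2)]
By Lemma \ref{lem:tate}, up to $\approx$ the function $\eta=(\psi^e\chi_\ell^{-w})^{b_1}$ is a character of $(\Z/2\ell\Z)^\times$. It remains to bound its order. By Linnik's theorem, each class $a\in(\Z/2\ell\Z)^\times$ contains a prime $r\leq\ell^{O(1)}$. Apply \eqref{eq:root} to $F_r$ and use Proposition \ref{prop:local}(2). We find that $\eta(a)^e\approx\xi_a$, where $\xi_a$ is a nonzero algebraic number of bounded degree and logarithmic height $O(\log\ell)$.

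Now $\xi_a\xi_{a'}\approx\xi_{aa'}$. A nonzero algebraic number of bounded degree and height $O(\log\ell)$ has bounded valuation, so $\xi_a\xi_{a'}=\xi_{aa'}$ once $\nu$ is large. Thus the $\xi_a$ are roots of unity of bounded degree, and a bounded power of $\eta$ is $\approx1$.
\end{proof}

\section{Integral tori in residue characteristic zero}\label{sec:tori}

This section is purely algebraic. Let $\LL$ be an algebraically closed field. Let $\OO$ be a valuation ring of $\LL$, with maximal ideal $\mm$ and residue field $\kk$ of characteristic $0$. Then $\OO$ is henselian and $\kk$ is algebraically closed. Let $\Gamma$ be any subgroup of $\GL(h,\OO)$. It acts on $M_h(\LL)$ by conjugation, and we let $I$ be the $\OO$-span of the operators $\Ad\gamma-1$, for $\gamma\in\Gamma$.

Call $F\in\Gamma$ \emph{separated} if it is diagonalizable and distinct eigenvalues of $\Ad F$ are distinct modulo $\mm$. Distinct eigenvalues of $F$ are then distinct modulo $\mm$ as well. For a $\Gamma$-stable subspace $U\subseteq\kk^h$ put
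$$\textstyle\det_UF=\prod_\lambda\lambda^{m_\lambda}\in\OO^\times,$$
where $\lambda$ runs over the distinct eigenvalues of $F$, and $m_\lambda$ is the multiplicity of $\lambda\bmod\mm$ on $U$. If $\phi$ is a homomorphism from the group generated by the eigenvalues to $(\LL,+)$, let $\phi(F)$ be the matrix that acts by $\phi(\lambda)$ on the $\lambda$-eigenspace.

\begin{prop}\label{prop:average}
Let $F_1,F_2\in\Gamma$ be separated, and let $X_i=\phi_i(F_i)$. Suppose that
$$\textstyle\phi_1(\det_UF_1)=\phi_2(\det_UF_2)$$
for every $\Gamma$-stable subspace $U\subseteq\kk^h$. Then $X_1-X_2\in IX_1+IX_2$.
\end{prop}

The proof uses two lemmas, in which $\Gamma$ is enlarged to a group that contains tori. Let $\Lambda=\OO+I$ be the algebra generated by $\Ad\Gamma$, and put
$$S=\{s\in\GL(h,\OO):\Ad s\in\Lambda\}.$$
By the Cayley--Hamilton theorem, $S$ is a group. Let $\overline S$ be its image in $\GL(h,\kk)$, and let $S_1$ be the kernel of $S\to\overline S$.

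\begin{lemma}\label{lem:S}
We have $\Ad s-1\in I$ for all $s\in S$. The groups $\Gamma$ and $\overline S$ have the same stable subspaces in $\kk^h$. Every element of $S_1$ has a unique square root in $S_1$.
\end{lemma}

\begin{proof}
The first statement holds because $I$ kills the identity matrix and $\Ad s$ fixes it. If $\Gamma$ preserves $U$, then $\Lambda$ preserves $\Hom(\kk^h,U)$, and so $\overline S$ preserves $U$.

Let $u$ be a matrix of any size that is congruent to $1$ modulo $\mm$. The ring $\OO[u]$ is finite and local over $\OO$, hence henselian. So it contains a square root $y\equiv1$ of $u$. If $y'\equiv1$ is any square root of $u$, then $y(y-y')+(y-y')y'=0$. This forces $y=y'$, because the operator $Z\mapsto yZ+Zy'$ is congruent to $2$. Finally, if $u\in S_1$, then uniqueness applied to $\Ad u$ gives $\Ad y\in\OO[\Ad u]\subseteq\Lambda$.
\end{proof}

Let $\Xi$ be a free abelian group of finite rank. Call a grading $\OO^h=\bigoplus_{\xi\in\Xi}V_\xi$ \emph{admissible} if the projectors of the induced grading of $M_h(\OO)$ lie in $\Lambda$. The corresponding action of $\Hom(\Xi,\OO^\times)$ is then by elements of $S$. Admissibility is preserved by conjugation by $S$, and by push-forward along a homomorphism $\Xi\to\Xi'$.

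\begin{lemma}\label{lem:grading}
\begin{enumerate}
\item Two admissible $\Xi$-gradings with the same reduction are conjugate under $S_1$.
\item If $T$ is a subtorus of $\GL(h,\kk)$ contained in $\overline S$, then the grading of $\kk^h$ by the weights of $T$ lifts to an admissible grading.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P=\Hom(\Xi,\mu_{2^j})$, with $j$ so large that $P$ separates the weights that occur. The two gradings are the isotypic decompositions of homomorphisms $\rho,\rho'\colon P\to S$ that agree modulo $S_1$. Suppose that they agree on a subgroup $P'$, and let $x\in P$ satisfy $x^2\in P'$. The element $u=\rho'(x)\rho(x)^{-1}\in S_1$ commutes with $\rho(P')$. Conjugation by $\rho(x)$ inverts $u$, since $\rho'(x)^2=\rho(x)^2$. By uniqueness, the square root $y$ of $u$ has the same two properties. Hence $y\rho(x)y^{-1}=y^2\rho(x)=\rho'(x)$, and $y\rho y^{-1}$ agrees with $\rho'$ on $\langle P',x\rangle$. We conclude by induction.

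(2) Choose $\bar s\in T$ at which the distinct weights of $T$ on $M_h(\kk)$ take distinct values, and lift it to $s\in S$. Grouping the eigenvalues of $s$ by their residues splits its characteristic polynomial into comaximal factors. This gives a grading of $\OO^h$ that lifts the weight grading. The induced grading of $M_h(\OO)$ arises from $\Ad s$ in the same way, so its projectors lie in $\OO[\Ad s]\subseteq\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
Let $H$ be the group generated by all subtori of $\GL(h,\kk)$ that are contained in $\overline S$. It is a closed connected subgroup of $\GL(h,\kk)$, and it is normal in $\overline S$. Let $T$ be a maximal torus of $H$, with character group $\Xi$. Let $\mathcal N$ be the normalizer of $T$ in $\overline S$, and let $W$ be the finite group through which $\mathcal N$ acts on $\Xi$. Maximal tori of $H$ are conjugate, so $\overline S=H\mathcal N$.

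For a stable subspace $U$, let $\delta_U\in\Xi^W$ be the determinant of $T$ on $U$. We claim that the $\delta_U$ span $\Xi^W\otimes\Q$. It suffices to show that a $W$-invariant cocharacter $\mu$ orthogonal to all $\delta_U$ is trivial. The unipotent radical $H_u$ of $H$ is normal in $\overline S$, so it acts trivially on each irreducible subquotient of $\kk^h$. The cocharacter $\mu$ commutes with $\mathcal N$. It is also central in $H/H_u$, because the Weyl group of $H$ fixes it. By Schur's lemma it acts on each irreducible subquotient by scalars. The determinant of this action is trivial, so all weights of $\mu$ vanish. This proves the claim.

Fix an admissible lift $(V_\xi)$ of the weight grading of $T$. For $Y\in\Hom(\Xi,\LL)$, let $[Y]$ be the matrix that acts on $V_\xi$ by $Y(\xi)$. By Lemma \ref{lem:grading}(1), for each $w\in W$ there is an $s_w\in S$ such that $\Ad(s_w)[Y]=[wY]$ for all $Y$.

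Let $\Xi_i$ be the group generated by the eigenvalues of $F_i$, modulo torsion. Since $F_i$ is separated, its eigenspaces define an admissible $\Xi_i$-grading. The corresponding torus in $\overline S$ is conjugate under $H$ to a subtorus of $T$, which gives a homomorphism $\pi_i\colon\Xi\to\Xi_i$. By Lemma \ref{lem:grading}(1), some $s_i\in S$ carries the $\Xi_i$-grading to the push-forward of $(V_\xi)$ along $\pi_i$. Putting $Y_i=\phi_i\circ\pi_i$, we obtain
$$\textstyle\Ad(s_i)X_i=[Y_i],\qquad Y_i(\delta_U)=\phi_i(\det_UF_i).$$
By the hypothesis and the claim, $Y_1$ and $Y_2$ have the same average over $W$. Therefore the matrix
$$\frac1{\#W}\sum_{w\in W}\Ad(s_ws_i)X_i$$
does not depend on $i$. By Lemma \ref{lem:S} it lies in $X_i+IX_i$, and the result follows.
\end{proof}

\section{Frobenius elements in abelian quotients}\label{sec:frob}

We return to $A/\Q$. Let $\log$ be the $\ell$-adic logarithm on $\Zbar_\ell^\times$, and put $\lg_\ell=\log/(2\ell)$. Then $\lg_\ell$ maps $\Z_\ell^\times$ onto $\Z_\ell$.

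\begin{theorem}\label{thm:frob}
There is a constant $B\geq 1$ with the following property. For every $A/\Q$ and every prime $r$ there is an even integer $0<\Delta_r\leq r^B$, such that for all primes $\ell$ and all primes $r,s\neq\ell$:
\begin{enumerate}
\item The element $\Phi_r^{\Delta_r}$ acts on $A[\ell]$ with order prime to $\ell$.
\item Every continuous homomorphism $\alpha\colon G_\ell\to\Q_\ell/\Z_\ell$ satisfies
$$\Delta_r\Delta_s\big(\lg_\ell(s)\,\alpha(\Phi_r)-\lg_\ell(r)\,\alpha(\Phi_s)\big)=0.$$
\end{enumerate}
\end{theorem}

Let $b$ be as in Proposition \ref{prop:eigen}. Let $\Sigma_r$ be the set of products of at most $hbe$ factors, each of which is $r$ or a root of $P_r$. Put
$$D_r=2\prod_{x,y\in\Sigma_r,\ x\neq y}|x-y|.$$
This is a positive even integer of size $r^{O(1)}$. We write $F_r$ also for its image in $G_\ell$, and define $\log F_r\in M_h(\Q_\ell)$ by taking logarithms of the eigenvalues. Let $I_\ell$ be the $\Z_\ell$-span of the operators $\Ad\gamma-1$, for $\gamma\in G_\ell$. We first prove a linear form of the theorem.

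\begin{prop}\label{prop:linear}
There is a constant integer $M\geq 1$ such that, for all $A$, all $\ell$ and all $r,s\neq\ell$, the matrices $X=\lg_\ell(s)\log F_r$ and $X'=\lg_\ell(r)\log F_s$ satisfy
$$M!\,(D_rD_s)^M(X-X')\in I_\ell X+I_\ell X'.$$
\end{prop}

\begin{proof}
Suppose not, and for each $i\geq1$ choose a counterexample $(A_i,\ell_i,r_i,s_i)$ with $M=i$. Fix a non-principal ultrafilter. The words \emph{almost all} refer to it, and a symbol without the index $i$ denotes the class of the corresponding sequence. Let $\LL$, $\OO_0$ and $\Gamma$ be the ultraproducts of the fields $\overline\Q_{\ell_i}$, the rings $\Zbar_{\ell_i}$ and the groups $G_{\ell_i}$. Put $D=D_rD_s$ and
$$\OO=\OO_0[1/D,1/2,1/3,\dots].$$
This is a valuation ring of $\LL$ with residue characteristic $0$, and its maximal ideal $\mm$ is a prime ideal of $\OO_0$. Since $D$ is a unit, distinct elements of $\Sigma_r$ are distinct modulo $\mm$, and likewise for $\Sigma_s$. In particular, $F_r$ and $F_s$ are separated.

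We check the hypothesis of Proposition \ref{prop:average}. Let $U\subseteq\kk^h$ be $\Gamma$-stable of dimension $j\geq1$. Lift a generator of $\bigwedge^jU$ to $x\in\bigwedge^j\OO^h$. After scaling by a unit of $\OO$, we may assume that all coordinates of $x$ lie in $\OO_0$ and that one of them is $1$. For $\gamma\in G_{\ell_i}$, let $\psi_i(\gamma)$ be that coordinate of $\gamma x_i$. By compactness, the valuation of $\gamma x_i-\psi_i(\gamma)x_i$ attains its minimum $\nu_i$ at some $\gamma_i$. The sequence $(\gamma_i)$ defines an element of $\Gamma$, so it preserves $U$. Hence every element of $\OO_0$ whose components have valuation at least $\nu_i$ lies in $\mm$. In particular $\nu_i>0$ for almost all $i$. There are two cases.
\begin{itemize}
\item Suppose that $\OO=\OO_0$. Then $\ell_i>b$ for almost all $i$, and Proposition \ref{prop:eigen}(1) applies.
\item Suppose that $\OO\neq\OO_0$. Then $D$ or some positive integer is a non-unit of $\OO_0$. It is divisible by $\ell$, so $\ell$ is a unit of $\OO$. Hence $\nu_i\geq b$ for almost all $i$, and Proposition \ref{prop:eigen}(2) applies.
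\end{itemize}
Since $\mm$ is prime, in both cases there is an integer $0\leq w\leq hb$ with $\psi^b\equiv\chi_\ell^w\bmod\mm$. As $\psi(F_r)\equiv\det_UF_r$, we get $(\det_UF_r)^b\equiv r^{ew}\bmod\mm$. Both sides lie in $\Sigma_r$, so they are equal. The same holds for $s$, with the same $w$. Thus
$$\textstyle\lg_\ell(s)\log\det_UF_r=\dfrac{ew}{2\ell b}\log r\log s=\lg_\ell(r)\log\det_UF_s.$$

Proposition \ref{prop:average} now gives $X-X'\in IX+IX'$. This relation has finitely many coefficients, and for some integer $M$ they lie in $\OO_0$ after multiplication by $M!D^M$. So for almost all $i$ the asserted inclusion holds for this $M$, with coefficients in $\Zbar_{\ell_i}$. By faithful flatness it holds over $\Z_{\ell_i}$. For $i\geq M$ this contradicts the choice of the $i$-th counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
There is a positive integer $u_r$ such that $F_r^{u_r}\in1+2\ell M_h(\Z_\ell)$ and $u_r$ divides $D_r^{2h^2}$ in $\Z_\ell$. Indeed, if $\ell\nmid D_r$, then $\ell$ is odd and the minimal polynomial of $F_r$ is separable modulo $\ell$, so $F_r$ has order prime to $\ell$ on $A[\ell]$. If $\ell\mid D_r$, take $u_r=\#\GL(h,\Z_\ell/2\ell\Z_\ell)$.

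Put $\Delta_r=e\,c_0\,M!\,D_r^{M+2h^2}$. Then (1) holds. For (2), multiply the inclusion of Proposition \ref{prop:linear} by $u=u_ru_s$. It becomes a $\Z_\ell$-linear relation among the logarithms of $F_r^u$, of $F_s^u$, and of their conjugates in $G_\ell$. Now apply Lemma \ref{lem:lazard}. The terms that come from $I_\ell$ cancel, because $\alpha$ is invariant under conjugation.
\end{proof}

\section{The abelian part of a division field}\label{sec:abelian}

The aim of this section is to prove Theorem \ref{thm:abelian}, together with its logarithmic version. To treat both at once, we write $y\prec f$ to mean that $y\ll_\epsilon f^\epsilon$ for every $\epsilon>0$, and that (Z) implies $y\ll(\log3f)^{O(1)}$. We identify characters of $G_\Q$ with primitive Dirichlet characters.

\subsection{Values of characters at small primes}
The unconditional part of the next lemma is a variant of Vinogradov's argument for small non-residues.

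\begin{lemma}\label{lem:small}
Fix $0<\eta<1$. Let $\psi$ be a homomorphism from $(\Z/q\Z)^\times$ onto a cyclic group of order $y$. Then either $y\prec q$, with implied constants depending on $\eta$, or there is a prime $r\leq y^\eta$, with $r\nmid q$, such that $\psi(r)$ has order at least $y^{1/2}$.
\end{lemma}

\begin{proof}
Suppose that there is no such prime, and put $R=y^\eta$. The integer $y$ has $y^{o(1)}$ divisors. So the primes $r\leq R$ with $r\nmid q$ lie in the union of $y^{o(1)}$ subgroups of index at least $y^{1/2}$.

Assume that $y\geq q^\epsilon$ with $q$ large, and fix an integer $j\geq1/(\eta\epsilon)$. One of the subgroups contains $q^{1/j-o(1)}$ primes up to $q^{1/j}$. The products of $j$ distinct such primes give $q^{1-o(1)}$ different elements of that subgroup. This contradicts the bound on its index.

Now assume (Z). The explicit formula gives $\sum_{r\leq R}\chi(r)\log r\ll R^{7/8}\log^2(3q)$ for each non-principal character $\chi$ modulo $q$. Detecting the subgroups by characters, we get
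$$R\ll\log 3q+y^{o(1)}\big(Ry^{-1/2}+R^{7/8}\log^2(3q)\big).$$
It follows that $y\ll(\log3q)^{17/\eta}$.
\end{proof}

\subsection{Prime power levels}
Fix $m\geq2$ and a squarefree integer $f$. For a prime $\ell\mid m$ with $\ell^a\,\|\,m$, let $X_\ell$ be the group of Dirichlet characters of $\ell$-power order that factor through $G(\ell^a)$ and are unramified outside $\ell f$. Let $X_\ell^0$ be the subgroup of those whose conductor divides $\ell^a$. It has order $\ell^{a-1}$.

\begin{prop}\label{prop:count}
We have $\prod_{\ell\mid m}[X_\ell:X_\ell^0]\prec f$.
\end{prop}

\begin{proof}
We write characters additively, and we use Lemma \ref{lem:small} with $\eta=1/(10B)$. Let $X_\ell^1\subseteq X_\ell$ be the subgroup of characters unramified outside $\ell$.

Taking the prime-to-$\ell$ component embeds $X_\ell/X^1_\ell$ in the group of characters modulo $f$. Let $y_\ell$ be the exponent of this quotient, and choose $\alpha_\ell\in X_\ell$ whose prime-to-$\ell$ component $\alpha'_\ell$ has order $y_\ell$. Then $y=\prod y_\ell$ divides $\varphi(f)$, and $\prod[X_\ell:X_\ell^1]\leq y^{3h^2}$ by \eqref{eq:rank}. We show that $y\prec f$.

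Put $q=2fy^2\leq2f^3$. The maps $\alpha'_\ell$ and $\lg_\ell\bmod y_\ell$, for $\ell\mid y$, combine to give two surjections
$$\alpha,\ \lg\colon(\Z/q\Z)^\times\longrightarrow\Z/y\Z.$$
The character $2(\alpha_\ell-\alpha'_\ell)$ is a multiple of $\lg_\ell$, so it does not contribute to the expression in Theorem \ref{thm:frob}(2). Hence
\begin{equation}\label{eq:det}
\Delta_r\Delta_s\big(\lg(s)\alpha(r)-\lg(r)\alpha(s)\big)=0\qquad\text{for all primes }r,s\nmid q.
\end{equation}
By Lemma \ref{lem:small}, either $y\prec q$ and we are done, or there is a prime $s\leq y^\eta$ such that $\lg(s)$ has order at least $y^{1/2}$. In the second case put $\psi=\lg(s)\alpha-\alpha(s)\lg$. On the units that are $1$ modulo the $\ell$-part of $q$, the map $\lg_\ell\bmod y_\ell$ vanishes and $\alpha'_\ell$ is onto. So the image of $\psi$ contains $\lg(s)$, and its order $y'$ is at least $y^{1/2}$. We apply the lemma again. Either $y'\prec q$ and we are done, or there is a prime $r\leq y^\eta$ such that $\psi(r)$ has order at least $y^{1/4}$. In that case \eqref{eq:det} gives $y^{1/4}\leq(rs)^B\leq y^{1/5}$, so $y=1$.

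It remains to show that $\prod[X^1_\ell:X^0_\ell]$ is bounded. Let $j_\ell$ be the largest integer such that $\lg_\ell\bmod\ell^{j_\ell}$ factors through $G(\ell^a)$, and put $x=\prod\ell^{\max(0,\,j_\ell-a+1)}$. The product in question is at most $2x$. For $r\neq\ell$, Theorem \ref{thm:frob}(1) shows that the $\ell$-part of the order of $\Phi_r$ in $G(\ell^a)$ divides $\Delta_r\ell^{a-1}$. So the surjection $\lg\colon(\Z/2x^2\Z)^\times\to\Z/x\Z$ satisfies $\Delta_r\lg(r)=0$ for all primes $r\nmid2x$. Lemma \ref{lem:small} gives $x\prec2x^2$, and hence $x$ is bounded.
\end{proof}

\subsection{Composite levels}
A character of a subgroup of a product of groups need not extend to the product. In our situation a bounded power of it does.

\begin{lemma}\label{lem:split}
There is a constant integer $c\geq 1$ with the following property. Let $\psi$ be a character of $G(m)$ of $\ell$-power order, and let $\ell^a\,\|\,m$ with $a\geq0$. Then $\psi^c=\alpha\psi'$, where $\psi'$ has conductor dividing $m$, and $\alpha$ is a character of $G(\ell^a)$ of $\ell$-power order that is unramified at every prime $p\neq\ell$ of potentially good reduction.
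\end{lemma}

\begin{proof}
Put $m'=m/\ell^a$. The kernel $H$ of $G(m)\to G(\ell^a)$ embeds as a normal subgroup of $G(m')$. Let $\overline G$ be the quotient of $G(m')$ by $H\cap\ker\psi$. The image $Z$ of $H$ in $\overline G$ is a central cyclic $\ell$-group, and $\overline G/Z$ is a quotient of $G(\ell^a)$. By \eqref{eq:rank}, a Sylow $\ell$-subgroup $P$ of $\overline G$ is generated by $3h^2+1$ elements. So $P$ is the image of an $\ell$-subgroup $\widetilde P$ of $G(m')$ with that many generators.

The group $\widetilde P$ embeds in $\prod_{p\mid m'}\GL(h,\F_p)$, and its image in each factor is monomial over $\overline\F_p$. Hence the intersection of the kernels of all homomorphisms from $\widetilde P$ to the symmetric group on $h$ letters is abelian. The number of these homomorphisms is bounded. It follows that $P$ has an abelian subgroup $P_0\supseteq Z$ whose index divides a constant $c_1$.

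The transfer $\overline G\to P_0$ raises each element of $Z$ to the power $[\overline G:P_0]$. Extend $\psi$ from $Z$ to $P_0$, compose with the transfer, and take a suitable power. This gives a character $\psi_1$ of $G(m')$, of $\ell$-power order, that agrees with $\psi^{c_1}$ on $H$. Then $\alpha_1=\psi^{c_1}\psi_1^{-1}$ factors through $G(\ell^a)$.

Put $c=ec_1$, $\alpha=\alpha_1^e$ and $\psi'=\psi_1^e$. The assertion about $\alpha$ follows from Proposition \ref{prop:local}(1). By the same result, if $\sigma$ lies in an inertia group at $p\nmid m'$, then the order of $\sigma^e$ in $G(m')$ divides $m'$. So $\psi'$ is unramified at such $p$. At the primes dividing $m'$ it is tame, since its order is a power of $\ell$. Thus its conductor divides $m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
As we saw in Section \ref{sec:background}, we may take $K=\Q$. Let $X$ be the character group of $F$, and let $X^0$ be the group of characters modulo $m$. Take $f=t_A(mn)$, or $f=t_A(n)$ if $m$ is a prime power. If $\psi\in X$ has $\ell$-power order, then the character $\alpha$ of Lemma \ref{lem:split} is unramified outside $mn$. So it lies in $X_\ell$ if $\ell\mid m$, and it is trivial otherwise. By Proposition \ref{prop:count}, the group of $c$-th powers in $X/X^0$ has order $\prec f$.

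The group $\Gal(F/\Q(\zeta_m))$ is a quotient of $\prod_{p\mid mn}U_p$, where $U_p$ consists of the units of $\Z_p$ that are $1$ modulo $m$. Each $U_p$ is procyclic if $p$ is odd, and is a pro-$p$ group if $p\mid m$. So the $c$-torsion of $X/X^0$ has order $\ll c^{\omega(n)}$. We conclude that
\begin{equation}\label{eq:final}
[F:\Q(\zeta_m)]\,c^{-\omega(n)}\prec f.
\end{equation}
For the last assertion of the theorem, take $n=N$ and use $c^{\omega(N)}\ll_\epsilon N^\epsilon$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:finite} and Theorem \ref{thm:log}}\label{sec:coincidences}

In this section $A$ is defined over $K$, and implied constants depend on $g$ and $d$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Put $n'=n/\gcd(m,n)$. The field $F=\Q(\zeta_{mn'})$ lies in $K(A[m])$, and it has degree at least $\varphi(n')$ over $\Q(\zeta_m)$. Since $\varphi(n')c^{-\omega(n')}\gg\sqrt{n'}$, the bound \eqref{eq:final} gives $n'\prec n'\,t_A(m)$. Hence $n'\prec t_A(m)$.

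(2) Let $M=\lcm(m,n)$, so that $K(A[M])=K(A[m])=K(A[n])$. Let $q$ be the product of the primes at which $m$ and $n$ have different valuations. It divides $(M/m)(M/n)$. So (1) gives $q\prec q\,t_A(k)$, and hence $q\prec t_A(k)$.

We still have to bound the exponents of these primes. (For elliptic curves, compare the study of towers in \cite{Yvon}.) Put $M_0=\gcd(M,kq^2)$ and $H=\Gal(K(A[M])/K(A[M_0]))$. The group $H$ embeds in the product of the $p$-groups $1+p^2M_{2g}(\Z/p^a\Z)$, where $p\mid q$ and $p^a\,\|\,M$. An element of order $p$ in such a group is congruent to $1$ modulo $p^{a-1}$. So an element of order $p$ in $H$ fixes $K(A[M/p])$. But one of $m$ and $n$ divides $M/p$, so this field is $K(A[M])$. Therefore $H$ is trivial.

By (1) we now have $M/M_0\prec q\,t_A(k)$. Since $M_0\leq kq^2$, it follows that $M/k\prec t_A(k)$. Finally, $(m/k)(n/k)\leq(M/k)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
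Part (1) is the case $k=1$ of Theorem \ref{thm:main}(2). For (2), suppose that $K(A[p^a])$ contains exactly $p^an'$ roots of unity. Since the level is a prime power, \eqref{eq:final} holds with $f=t_A(n')$. It gives $n'\prec n'$, so $n'$ is bounded.
\end{proof}

Theorem \ref{thm:log} has been proved along the way, because \eqref{eq:final} and the two bounds of Theorem \ref{thm:main} were obtained for the relation $\prec$.

\section{The semistable case}\label{sec:semistable}

Let $A/\Q$ be semistable, and put $t=t_A(m)$, which divides $\gcd(m,N)$. For a prime $\ell\mid m$ with $\ell^a\,\|\,m$, let $m_\ell$ be the part of $m$ supported on the primes smaller than $\ell$. Let $Q_\ell$ be the Galois group of $\Q(A[\ell^a])\cap\Q(A[m_\ell])$ over $\Q$. The index in Theorem \ref{thm:semistable} is $\prod\#Q_\ell$. We first show that these groups are nearly abelian.

\begin{lemma}\label{lem:nearly}
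The commutator subgroup of $Q_\ell$ has order bounded in terms of $g$. It is trivial if $\ell\nmid t$ and $\ell$ exceeds a constant $\ell_0(g)$.
\end{lemma}

\begin{proof}
Suppose first that $\ell\leq\ell_0$. Over $\Q(A[\ell_0!])$, the field $\Q(A[\ell^a])$ generates an $\ell$-extension, and $\Q(A[m_\ell])$ generates an extension of degree prime to $\ell$. So their intersection lies in $\Q(A[\ell_0!])$, and $\#Q_\ell$ is bounded.

Now let $\ell$ be large, and put $Q=Q_\ell$. This group is generated by its inertia subgroups. By Proposition \ref{prop:local}(1), those at primes other than $\ell$ are $\ell$-groups. Those at $\ell$ have order prime to $\ell$, and are trivial if $\ell\nmid t$. Choose $\tau\in G(\ell^a)$ generating a complement to wild inertia at $\ell$. Then $Q$ is generated by $\ell$-elements and by the conjugates of the image of $\tau$. By Proposition \ref{prop:local}(3), the characters of inertia on $\End(A[\ell])$ have the form $\prod\theta_i^{a_i}$ with $|a_i|\leq1$. Such a character is trivial or has order at least $\ell-1$. Thus
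\begin{equation}\label{eq:rigid}
\text{$\tau$ and $\tau^{h!}$ have the same fixed vectors on each subquotient of $\End(A[\ell])$.}
\end{equation}

Let $G'$ be the image of Galois on the semisimplification of $A[\ell]$, and let $P$ be the image in $Q$ of the $\ell$-group $\ker(G(\ell^a)\to G')$. The group $G'$ has no nontrivial normal $\ell$-subgroup. By \cite[Theorem 0.2]{LP}, it has normal subgroups $\Gamma_2\subseteq\Gamma_1$ such that $[G':\Gamma_1]$ is bounded, $\Gamma_1/\Gamma_2$ is a product of simple groups of Lie type in characteristic $\ell$, and $\Gamma_2$ is abelian of order prime to $\ell$. No such simple group is a composition factor of $Q$. Otherwise it would be a composition factor of $G(p)$ for some prime $5\leq p<\ell$. By the same theorem it would be of Lie type in characteristic $p$ too, which is impossible \cite[\S6]{Serre}.

Hence the image of $\Gamma_2$ has bounded index in $Q/P$, and $P$ is the Sylow $\ell$-subgroup of $Q$. The element $\tau^{h!}$ centralizes the normal diagonalizable group $\Gamma_2$, and by \eqref{eq:rigid} so does $\tau$. Therefore the image of $\Gamma_2$ is central in $Q/P$.

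Next, $P$ is the image of a Sylow $\ell$-subgroup $\widetilde P$ of $G(m_\ell)$. As $\ell>h$, the group $\widetilde P$ is diagonalizable in each $\GL(h,\overline\F_p)$. So it is abelian, and it commutes with the $h!$-th power of every element of its normalizer. By the Frattini argument that normalizer maps onto $Q$. Hence $\tau^{h!}$ centralizes $P$. The group $P$ has a $\tau$-stable filtration whose quotients are subquotients of $\End(A[\ell])$, and $\tau$ has order prime to $\ell$. So $\tau$ centralizes $P$ by \eqref{eq:rigid}, and $P$ is central in $Q$.

It follows that $Q\simeq P\times Q/P$, and the center of $Q$ has bounded index. By Schur's theorem, the commutator subgroup has bounded order. If $\ell\nmid t$, then $Q=P$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semistable}]
Write the character group of $Q_\ell$ as $Y_\ell\times Y'_\ell$, where $Y_\ell$ is its $\ell$-part. Define the groups $X_p$ as in Section \ref{sec:abelian}, with $f=t$, and put $y=\prod_{p\mid m}[X_p:X_p^0]$.

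By Proposition \ref{prop:local}(1), the characters in $Y_\ell$ are unramified at $\ell$ and outside $t$. So $Y_\ell$ embeds in $X_\ell/X^0_\ell$, and $\prod\#Y_\ell\leq y$.

The characters in $Y'_\ell$ have conductor dividing $\ell$. So $Y'_\ell$ is cyclic, and it is trivial unless $\ell\mid t$. Let $\psi\in Y'_\ell$ have $p$-power order, with $\psi^c\neq1$, and apply Lemma \ref{lem:split} at level $m_\ell$. We obtain a character $\alpha\in X_p$ that is unramified at all primes greater than $\ell$, and whose component at $\ell$ is $\psi^c$. Filtering each $X_p/X_p^0$ by the largest ramified prime, we find that $\prod\#(Y'_\ell)^c\leq y$. Hence $\prod\#Y'_\ell\leq c^{\omega(t)}y$.

Together with Lemma \ref{lem:nearly}, this gives $\prod\#Q_\ell\leq C^{1+\omega(t)}y^2$ for a constant $C=C(g)$. By Proposition \ref{prop:count}, the right side is $\ll_{g,\epsilon}t^\epsilon$.
\end{proof}

\end{document}
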